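# Non-interactive simulation is decidable: a short proof by resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** De, Mossel and Neeman proved that approximate non-interactive simulation is decidable for all finite sources and all finite output alphabets. We give a short, self-contained proof. The players resample their inputs from a small pool and correct their own marginals. One mean estimate and one variance estimate show that this nearly preserves the output distribution. The proof uses no regularity lemma, invariance principle, hypercontractivity or Gaussian variables. It also shows that $O_P(k^2/\varepsilon^2)$ samples suffice for $k$ outputs and error $\varepsilon$, where the best previous bound was a polynomial whose degree depends on the source $P$.

## 1. Introduction

Let $P$ be a distribution on a finite set $\mathcal X\times\mathcal Y$, and let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent samples from $P$. Alice sees $X=(X_i)$ and Bob sees $Y=(Y_i)$. An *$n$-sample strategy* is a pair of functions $f:\mathcal X^n\to[k]$ and $g:\mathcal Y^n\to[k]$. Its *output law* $Q_{f,g}$ is the law of $(f(X),g(Y))$. Strategies are deterministic unless stated otherwise.

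**Theorem 1.** Let $p$ be the least positive probability in $P$, let $0<\varepsilon\le1$, and put
$$n_0=3\left\lceil \frac{25k^2}{p^7\varepsilon^2}\right\rceil .$$
For every strategy $(f,g)$, on any number of samples, there is an $n_0$-sample strategy $(F,G)$ with $d_{TV}(Q_{F,G},Q_{f,g})\le\varepsilon$.

**Corollary 2.** For a target distribution $Q$ on $[k]^2$, let $D^*$ be the infimum of $d_{TV}(Q_{f,g},Q)$ over all strategies on any number of samples. Given rational $P,Q,\varepsilon$, one can compute an $n_0$-sample strategy whose distance $D$ from $Q$ satisfies $D^*\le D\le D^*+\varepsilon$.

*Proof.* Try all $n_0$-sample strategies and keep the best. ∎

These statements give the main results of De, Mossel and Neeman [DMN, Theorems 1.1 and 1.2]. Take $\varepsilon=\delta$ and test whether $D\le2\delta$. This distinguishes "some strategy is $\delta$-close to $Q$" from "every strategy is $8\delta$-far from $Q$", and in the first case it produces a $2\delta$-close strategy. If $Q$ is exactly simulable, it produces a $\delta$-close one.

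If $P$ is written with $|P|$ bits, then $p\ge2^{-|P|}$. So $n_0$ and the number of arithmetic operations are bounded explicitly in terms of $|P|$, $k$ and $\delta$. The notation of [DMN] suppresses the dependence on $k$ and the additional error of the short strategy. Appendix B shows that both are unavoidable.

### Previous proofs

* Ghazi, Kamath and Sudan [GKS] proved the case $k=2$. They used a regularity lemma and the invariance principle to reduce to a Gaussian source, where Borell's theorem applies.
* De, Mossel and Neeman [DMN] handled every $k$, with an Ackermann-type bound. They added a boosting argument and the theory of eigenregular polynomials to that reduction.
* Ghazi, Kamath and Raghavendra [GKR] simplified the Gaussian step using a random projection. For a fixed source they obtained $n_0=\exp(\mathrm{poly}(k,1/\varepsilon))$. Their proof still needs smoothing, multilinearization, regularity and invariance.
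* Wang [Wa, Theorem 2.5] has the best bound I know of. It is $C_P(k^2/\varepsilon)^{A_P}$, with private randomness and a source-dependent exponent $A_P$. The proof uses influence regularity, a moment-lifting transfer to Gaussian space, and a Gaussian projection. It then simulates the Gaussians with up to $C_P(k^2/\varepsilon)^{29}$ further samples.

For Gaussian sources, Heilman and Tarter [HT] obtained a dimension bound independent of the accuracy.

### What is new

All the proofs above for finite sources split off the influential coordinates, move the rest to Gaussian space, and come back. The proof here stays on the finite source and never examines or modifies $f$ and $g$. It only supplies them with different inputs.

The key observation is that a small change in a connected source changes the output law by a small amount, *uniformly in $n$*, provided the two marginals stay exactly the same. Each player can enforce his or her own marginal without communication. To my knowledge, both this proof and the bound $O_P(k^2/\varepsilon^2)$ are new, even for $k=2$.

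Several ingredients are borrowed. The decomposition in Section 2 is the standard one behind Witsenhausen's tensorization of maximal correlation [Wi]; see also [Mo]. Analysing a random substitution through its mean and variance follows [GKR]. Resampling from a pool is Efron's bootstrap [Ef]. Dong et al. [DJQYZ] use a related hashing of coordinates, with random signs, to compress low-degree operators in games with noisy EPR pairs.

Sections 2–4 contain the whole proof. Appendix A, which the proof does not use, covers the auxiliary Gaussian theorem of [DMN].

## 2. Couplings with the same marginals

Norms of functions are $L^2$ norms under the relevant probability measure, and norms of operators are operator norms. For differences of distributions, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the unweighted vector norms.

Let $\sigma,\tau$ be distributions on finite sets, restricted to their supports. Let $S$ be a coupling of $\sigma$ and $\tau$. The conditional expectation $\psi\mapsto\mathbb E_S[\psi(Y)\mid X]$ is a contraction from $L^2(\tau)$ to $L^2(\sigma)$. It fixes constants and preserves means. So it has the form $1\oplus A_S$, where $A_S$ acts between the spaces of mean-zero functions. The number $\rho(S)=\|A_S\|\le1$ is the *maximal correlation* of $S$.

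The operator $A_S$ is linear in $S$, and $A_{\sigma\otimes\tau}=0$. For two couplings $S,S'$ and mean-zero $\varphi,\psi$ we have
$$\langle\varphi,(A_S-A_{S'})\psi\rangle=\sum_{x,y}(S-S')(x,y)\,\varphi(x)\psi(y).$$
Hence, by Cauchy–Schwarz,
$$\|A_S-A_{S'}\|\le\chi(S,S'):=\Big(\sum_{x,y}\frac{(S(x,y)-S'(x,y))^2}{\sigma(x)\tau(y)}\Big)^{1/2}.\tag{1}$$

**Lemma 3.** Let $\varphi\in L^2(\sigma^n)$ and $\psi\in L^2(\tau^n)$.

**(a)** If $S,S'$ are couplings of $\sigma,\tau$ and $\rho(S)<1$, then
$$\big|\mathbb E_{(S')^n}[\varphi(X)\psi(Y)]-\mathbb E_{S^n}[\varphi(X)\psi(Y)]\big|\le\frac{\chi(S,S')}{1-\rho(S)}\,\|\varphi\|\|\psi\|.$$

**(b)** If $S$ is a random coupling of $\sigma,\tau$ with $\mathbb E S=\sigma\otimes\tau$, then
$$\mathbb E\big[\operatorname{Cov}_{S^n}(\varphi(X),\psi(Y))\big]\le\mathbb E\big[\chi(S,\sigma\otimes\tau)^2\big]\,\|\varphi\|\|\psi\|.$$

*Proof.* Split each tensor factor of $L^2(\sigma^n)$ and $L^2(\tau^n)$ into constants and mean-zero functions. This gives orthogonal decompositions $\varphi=\sum_{I\subseteq[n]}\varphi_I$ and $\psi=\sum_I\psi_I$, where $I$ lists the mean-zero factors. They do not depend on $S$. The conditional expectation operator of $S^n$ is $(1\oplus A_S)^{\otimes n}$, so
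$$\mathbb E_{S^n}[\varphi(X)\psi(Y)]=\sum_I\langle\varphi_I,A_S^{\otimes|I|}\psi_I\rangle .$$
Since $\sum_I\|\varphi_I\|\|\psi_I\|\le\|\varphi\|\|\psi\|$, it suffices to bound the operator in each term.

(a) Write $A=A_S$ and $B=A_{S'}$. For every $d$,
$$B^{\otimes d}-A^{\otimes d}=\sum_{j=0}^{d-1}A^{\otimes j}\otimes(B-A)\otimes B^{\otimes(d-1-j)}.$$
By (1) and $\|B\|\le1$, this has norm at most $\chi(S,S')\sum_{j\ge0}\rho(S)^j$.

(b) The covariance omits the term $I=\emptyset$. The terms with $|I|=1$ have expectation zero, because $\mathbb EA_S=0$. For $|I|\ge2$, we have $\|A_S^{\otimes|I|}\|\le\|A_S\|^2\le\chi(S,\sigma\otimes\tau)^2$. ∎

## 3. Resampling

Let $\mu,\nu$ be the marginals of $P$, and discard letters of probability zero. Then $\mu(x),\nu(y)\ge p$ for all $x,y$. Write $\rho=\rho(P)$, and let $s\le1/p$ be the size of the support of $P$.

**Proposition 4.** Suppose $\rho<1$. For every strategy $(f,g)$ and every $m\ge1$, there is an $m$-sample strategy with private coins whose output law is within total variation distance
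$$\frac{2k\sqrt s}{p(1-\rho)\sqrt m}$$
of $Q_{f,g}$.

*Proof.* Let $(f,g)$ use $n$ samples.

**The construction.** Let $z=(z_1,\dots,z_m)\sim P^m$ be the pool of samples, with $z_j=(a_j,b_j)$. Let $P_z$ be its empirical distribution, with marginals $\mu_a$ and $\nu_b$. Alice knows $\mu_a$ and Bob knows $\nu_b$.

Alice *repairs* a letter $x$ of her pool as follows. She keeps it with probability $\min(1,\mu(x)/\mu_a(x))$. Otherwise she replaces it by a letter drawn with probability proportional to $(\mu-\mu_a)_+$. If the input has law $\mu_a$, the result has law exactly $\mu$, and it differs from the input with probability $d_{TV}(\mu_a,\mu)$. Bob repairs letters in the same way, from $\nu_b$ to $\nu$.

Each $J\in[m]^n$ defines an $m$-sample strategy:

> For $i=1,\dots,n$, using fresh private coins, Alice repairs $a_{J_i}$ to get $X_i$, and Bob repairs $b_{J_i}$ to get $Y_i$. They output $f(X)$ and $g(Y)$.

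Let $Q_J$ be its output law. We choose $J$ uniformly at random, put $\bar Q=\mathbb E_JQ_J$, and show that some fixed $J$ works.

**The mean.** Fix $z$. Over the choice of $J$ and the coins, the pairs $(X_i,Y_i)$ are i.i.d. Their common law $R_z$ is a coupling of $\mu$ and $\nu$, and
$$\|R_z-P\|_1\le\|\mu_a-\mu\|_1+\|\nu_b-\nu\|_1+\|P_z-P\|_1\le3\|P_z-P\|_1 .$$
Each $P_z(w)$ has mean $P(w)$ and variance at most $P(w)/m$, so
$$\mathbb E\|P_z-P\|_1\le\sum_w\sqrt{P(w)/m}\le\sqrt{s/m}.$$
Also $\chi(P,R_z)\le\|R_z-P\|_1/p$. Apply Lemma 3(a) to $P$ and $R_z$, with the indicators of $f=u$ and $g=v$. Averaging over $z$ gives
$$|\bar Q(u,v)-Q_{f,g}(u,v)|\le\frac{3\sqrt s}{p(1-\rho)\sqrt m}\sqrt{\mu^n(f=u)\,\nu^n(g=v)} .$$
Squaring and summing over $u,v$, we get
$$\|\bar Q-Q_{f,g}\|_2\le\frac{3\sqrt s}{p(1-\rho)\sqrt m}.\tag{2}$$

**The variance.** Write $z_J=(z_{J_1},\dots,z_{J_n})$. Given $z$ and $J$, the probability of the output $(u,v)$ depends only on $P_z$ and $z_J$. Call it $h^{P_z}_{uv}(z_J)$, so that $Q_J(u,v)=\mathbb E_z\,h_{uv}^{P_z}(z_J)$. If $z'$ is an independent copy of $z$, then
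$$\operatorname{Var}_JQ_J(u,v)=\mathbb E_{z,z'}\operatorname{Cov}_J\big(h^{P_z}_{uv}(z_J),\,h^{P_{z'}}_{uv}(z'_J)\big).\tag{3}$$

Condition on $P_z=\sigma$ and $P_{z'}=\tau$. Let $S$ be the empirical distribution of the $m$ pairs $(z_j,z'_j)$. It is a random coupling of $\sigma$ and $\tau$. For fixed $z,z'$, the pairs $(z_{J_i},z'_{J_i})$ are i.i.d. with law $S$. So the covariance in (3) is $\operatorname{Cov}_{S^n}(h^\sigma_{uv},h^\tau_{uv})$.

Under this conditioning, $z$ and $z'$ are independent uniformly random orderings of two fixed multisets. Thus $mS(w,w')$ is the size of the intersection of two independent uniform subsets of $[m]$, of sizes $m\sigma(w)$ and $m\tau(w')$. This hypergeometric variable has mean $m\sigma(w)\tau(w')$, and its variance is at most its mean. There are at most $s^2$ pairs $(w,w')$, so
$$\mathbb ES=\sigma\otimes\tau,\qquad\mathbb E\,\chi(S,\sigma\otimes\tau)^2\le s^2/m .$$

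By Lemma 3(b), the conditional expectation of the covariance in (3) is at most $(s^2/m)\|h^\sigma_{uv}\|\|h^\tau_{uv}\|$. The functions $h^\sigma_{uv}$ are nonnegative and sum to $1$, so $\sum_{u,v}\|h^\sigma_{uv}\|^2\le1$. The same holds for $\tau$. Sum over $u,v$ using Cauchy–Schwarz, and average over $\sigma,\tau$:
$$\mathbb E_J\|Q_J-\bar Q\|_2^2\le s^2/m.\tag{4}$$

**Conclusion.** By (4), some $J$ has $\|Q_J-\bar Q\|_2\le s/\sqrt m$. Combining this with (2) and $\sqrt s\le1/p$ gives
$$d_{TV}(Q_J,Q_{f,g})\le\frac k2\,\|Q_J-Q_{f,g}\|_2\le\frac{2k\sqrt s}{p(1-\rho)\sqrt m}.\qquad∎$$

## 4. Proof of Theorem 1

It remains to remove the private coins and the hypothesis $\rho<1$. Both steps use one standard fact.

**Rounding.** *If a finite random variable $W$ takes each value with probability at most $\theta$, then every distribution on $r$ points is within total variation distance $r\theta$ of the law of a function of $W$.*

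To see this, partition $[0,1)$ into intervals twice, once according to $W$ and once according to the target. Map each $W$-interval to the target interval containing its left endpoint. Fewer than $r$ of the $W$-intervals fail to lie inside their image, and these have total length at most $r\theta$.

Put $m=n_0/3$ and
$$\theta=(1-p)^m\le\frac1{pm}\le\frac{\varepsilon}{25k^2}.$$
View the support of $P$ as the edge set of a bipartite graph on $\mathcal X\sqcup\mathcal Y$.

**Case 1: the graph is disconnected.** Fix a component. Both players can tell whether a sample lies in it, and this event has probability in $[p,1-p]$. So $m$ samples give them a common random string that takes each value with probability at most $\theta$. By rounding, they can use it to produce any distribution on $[k]^2$ within distance $k^2\theta\le\varepsilon$.

**Case 2: the graph is connected.** We first check that
$$1-\rho\ge p^2/2.\tag{5}$$
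If either alphabet is a single letter, then $\rho=0$. Otherwise choose mean-zero, unit-norm $\varphi,\psi$ with $\mathbb E_P[\varphi(X)\psi(Y)]=\rho$. After changing both signs if necessary, there are $x_0,y_0$ with $\varphi(x_0)\ge1$ and $\psi(y_0)\le0$. Cauchy–Schwarz along a simple path from $x_0$ to $y_0$ gives
$$1\le s\sum_{(x,y)\in\operatorname{supp}P}(\varphi(x)-\psi(y))^2\le\frac sp\,\mathbb E_P(\varphi(X)-\psi(Y))^2\le\frac{2(1-\rho)}{p^2},$$
which is (5).

Proposition 4 now gives an $m$-sample strategy with private coins and error at most $4kp^{-7/2}/\sqrt m\le4\varepsilon/5$.

Split the $3m$ samples into three blocks of length $m$. The first block is the pool, and it determines for each player a distribution on $[k]$ to sample from. If $|\mathcal X|=1$, then $f$ is constant and Alice needs no coins. Otherwise $\mu(x)\le1-p$ for every $x$. By rounding, she can then sample her output within distance $k\theta$ using her part of the second block. Bob does the same with the third block.

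The blocks are independent, so the two outputs are independent given the pool. The resulting deterministic strategy has error at most $4\varepsilon/5+2k\theta\le\varepsilon$. ∎

## Appendix A. The Gaussian statement

On the way to their theorem, De, Mossel and Neeman prove a version for a Gaussian source and $\ell$ functions per player [DMN, Theorem 1.5]. We did not need it, but the same mean-and-variance argument proves it. The substitution below is that of [GKR], and a fourth-power dimension bound for a normalized Gaussian projection appears in [Wa]. This appendix is included only for completeness.

**Proposition 5.** Let the source be a pair of standard Gaussians with correlation $\rho$. Let $f^{(1)},\dots,f^{(\ell)},g^{(1)},\dots,g^{(\ell)}:\mathbb R^n\to[k]$ be measurable, let $0<\varepsilon\le 1$, and put $m=\lceil(6k\ell/\varepsilon)^4\rceil$. Let $M$ be an $n\times m$ matrix of independent standard Gaussians. For nonzero $a,b\in\mathbb R^m$ define
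$$F^{(i)}(a)=f^{(i)}(Ma/|a|),\qquad G^{(j)}(b)=g^{(j)}(Mb/|b|).$$
With probability at least $1/2$ over $M$, we have $d_{TV}(Q_{F^{(i)},G^{(j)}},Q_{f^{(i)},g^{(j)}})\le\varepsilon$ for all $i,j$.

*Proof.* We use Mehler's formula: if $X,Y$ are standard Gaussians with correlation $r$, the orthonormal Hermite polynomials satisfy $\mathbb E[H_d(X)H_e(Y)]=r^d\mathbf 1_{d=e}$.

Negating Bob's samples if necessary, assume $\rho\ge0$. Fix $i,j$. Write $Q$ for the old output law, $Q_M$ for the new one, and $\bar Q=\mathbb E_MQ_M$.

**The mean.** For fixed $a,b$, the rows of $M$ produce $n$ independent standard Gaussian pairs with correlation $r=\langle a,b\rangle/(|a||b|)$. Expanding in Hermite polynomials and summing as in (2) gives
$$\|\bar Q-Q\|_2\le\mathbb E\sup_d|r^d-\rho^d|.$$
This is zero if $\rho=1$, so assume $\rho<1$.

Let $\Sigma$ be the covariance matrix of the source, and let $\Gamma$ be $1/m$ times the Gram matrix of $a,b$. Put $\eta=\|\Sigma^{-1/2}\Gamma\Sigma^{-1/2}-I\|$, so that $(1-\eta)\Sigma\preceq\Gamma\preceq(1+\eta)\Sigma$. Summing the variances of the four entries gives $\mathbb E\eta^2\le6/m$. We have
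$$(1-r)\sqrt{\Gamma_{11}\Gamma_{22}}=\tfrac12\min_{t>0}\,(t,-1/t)\,\Gamma\,(t,-1/t)^{\mathsf T}.$$
Suppose $\eta\le1/2$. The square root lies in $[1-\eta,1+\eta]$, and so does the right side divided by $1-\rho$. Hence $|r-\rho|\le4\eta(1-\rho)$, and
$$|r^d-\rho^d|\le\frac{|r-\rho|}{1-\rho}\le4\eta .$$
The bound $|r^d-\rho^d|\le4\eta$ is trivial if $\eta>1/2$. Therefore $\|\bar Q-Q\|_2\le4\sqrt{6/m}\le10/\sqrt m$.

**The variance.** Take independent pools $(a,b)$ and $(a',b')$, and let $\Pi,\Pi'$ be the orthogonal projections onto their spans. For fixed pools, the two output pairs depend only on $M\Pi$ and $M\Pi'$ respectively.

By the singular value decomposition, the spans have orthonormal bases $(e_c)$ and $(e'_c)$ with $\langle e_c,e'_d\rangle=\lambda_c\mathbf 1_{c=d}$ and $\lambda_c\ge0$. Corresponding entries of $(Me_c)_c$ and $(Me'_c)_c$ form independent standard Gaussian pairs, with correlations at most $\lambda=\max_c\lambda_c$. By Mehler's formula, functions $h$ of $M\Pi$ and $h'$ of $M\Pi'$ have covariance at most $\lambda\|h\|\|h'\|$.

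By rotation invariance, $\mathbb E\Pi$ is a multiple of the identity with trace at most $2$. So $\mathbb E\lambda^2\le\mathbb E\operatorname{tr}(\Pi\Pi')\le4/m$. Expanding the variance as in (3) and summing over outputs gives $\mathbb E_M\|Q_M-\bar Q\|_2^2\le2/\sqrt m$.

By Markov's inequality, with probability at least $1/2$ all $\ell^2$ pairs $(i,j)$ satisfy $\|Q_M-\bar Q\|_2\le2\ell m^{-1/4}$. Each total variation error is then at most
$$\tfrac k2\big(10m^{-1/2}+2\ell m^{-1/4}\big)\le6k\ell m^{-1/4}\le\varepsilon.\qquad∎$$

## Appendix B. Two points about the statement

The bound $n_0$ must depend on $k$, since $n$ samples allow Alice at most $|\mathcal X|^n$ different outputs.

The short strategy must also be allowed some additional error, as it is when [DMN] deduce their Theorem 1.1 from their Theorem 1.2. To see this, let $P$ be two independent fair bits, so that every output law $R$ is a product. Take $k=3$, $t=2^{-N}$, and
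$$Q(1,1)=\tfrac9{16}t,\qquad Q(1,2)=\tfrac9{16}(1-t),\qquad Q(3,3)=\tfrac7{16}.$$
Put $c=\sqrt{R(1,1)+R(1,2)}$. Cauchy–Schwarz gives $R(3,3)\le(1-c)^2$, so
$$1-d_{TV}(Q,R)\le\min(\tfrac9{16},c^2)+\min(\tfrac7{16},(1-c)^2)\le\tfrac58 .$$
Equality throughout forces $c=3/4$ and $R(1,1)=9t/16$, which requires more than $N/2$ samples. Equality is attained by the dyadic marginals $(\frac34,0,\frac14)$ and $(\frac{3t}4,\frac{3(1-t)}4,\frac14)$. So distance $\delta=3/8$ is achievable for every $N$, but not with a number of samples bounded in terms of $P$, $k$ and $\delta$. Corollary 2 makes the additional error as small as desired.
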